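\documentclass[a4paper,11pt,leqno]{article}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\setlist{topsep=3pt,itemsep=1pt,parsep=0pt}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{\normalsize\textbf{A SHORT PROOF OF THE ANOMALOUS SCALING LAW\\ FOR THE TWO-DIMENSIONAL GAUSSIAN FREE FIELD}}
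\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
For the Gaussian free field on $\Z^2$ with killing rate $N^{-2}$, Rodriguez and Zhang showed that the truncated one-arm probability at level $a$ satisfies $\theta_N(a)=\theta_\xi(a_*)(N/\xi)^{-\vartheta+o(1)}$ on both sides of the critical level $a_*$. Here $\xi$ is the correlation length and $2\vartheta$ is the capacity of a segment. We give a short proof of this theorem. Its main step is an inequality between the probabilities that a given set is the cluster of the origin at two different levels. Summing this inequality over sets yields both the critical cost $(\log N)^{-1/2}$ and the subcritical exponent. The supercritical upper bound then follows from positive association and a Peierls argument, and one construction gives the lower bound in both phases.
\end{abstract}

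{\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

The planar free field with cut-off at distance $N$ has fluctuations of order $\sqrt{\log N}$ at each vertex, but its level sets change phase within a window of heights of order one. Rodriguez and Zhang \cite{RZ} determined how connection probabilities decay as the height $h$ leaves this window. Informally, the origin lies in a finite cluster of radius at least $N$ with probability
\begin{equation}\label{eq:informal}
\approx(\log N)^{-1/2}\,e^{-\vartheta h^2},
\end{equation}
for an explicit constant $\vartheta$. The height may diverge arbitrarily slowly with $N$. One therefore needs the first factor up to constants and, at the same time, the second with its exact rate.

The purpose of this article is to give a short proof of their theorem. Apart from textbook facts, it uses one outside result, Lupu's comparison between the field and a Poisson cloud of random walks, which is also among the starting points of \cite{RZ}.

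\subsection{Model and main result}
For $N\ge1$, let $X$ be the continuous-time simple random walk on $\Z^2$ with jump rate $1$, killed at rate $\kappa=N^{-2}$. Let $g(x,y)$ be the expected time that $X$ spends at $y$ when started from $x$, so that $g_N:=g(0,0)\sim\frac2\pi\log N$. Under $\P$, let $\varphi$ be the centred Gaussian field with covariance $g$. We write $B_R$ for the Euclidean ball of radius $R$ in $\Z^2$ and $\partial B_R$ for its vertex boundary (inner or outer, this makes no difference below). For $h\in\R$, let $\cC^h$ be the nearest-neighbour cluster of $0$ in $\{\varphi\ge h\}$, which is empty if $\varphi_0<h$. Set
\begin{gather*}
\alpha_R(h)=\P(\cC^h\cap\partial B_R\ne\emptyset),\qquad
\tau_R(h)=\P(\cC^h\cap\partial B_R\neq\emptyset,\ |\cC^h|<\infty),\\
h_*=\inf\{h\in\R:\P(|\cC^h|=\infty)=0\}.
\end{gather*}
In \cite{RZ} heights are divided by $\sqrt{g_N}$, and the corresponding quantities are $\theta_R(a)=\tau_R(a\sqrt{g_N})$ and $a_*=h_*/\sqrt{g_N}$. With $K_0$ the modified Bessel function, the exponent is
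\begin{equation}\label{eq:vartheta}
\vartheta=\Big(\inf_\mu\mathscr E(\mu)\Big)^{-1}\in(0,\infty),\qquad
\mathscr E(\mu)=\frac4\pi\iint K_0(2|s-t|)\,\mu(ds)\,\mu(dt),
\end{equation}
where $\mu$ runs over the probability measures on $[0,1]$.

\medskip\noindent\textbf{Main result.} Let $c_0=\inf_N\sqrt{(1\vee\log N)/g_N}$.

\begin{theorem}[{\cite[Theorem 1.1]{RZ}}]\label{thm:main}
Let $\xi=N\exp\{-|a-a_*|^2g_N\}$. Along any sequence of pairs $(a,N)$ with $|a-a_*|\le c_0$ and $|a-a_*|^2g_N\to\infty$,
\[
\frac{\log\big(\theta_N(a)/\theta_\xi(a_*)\big)}{\log(N/\xi)}\longrightarrow-\vartheta .
\]
\end{theorem}

We obtain it from the following form of \eqref{eq:informal}.

\begin{theorem}\label{thm:bounds}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $N\ge2$, $1\le r\le N$ and $h\in\R$,
\[
\alpha_r(h)\le C\big(|h|+\sqrt{\log(2N/r)}\big)\,g_N^{-1/2}.
\]
\item For all $N\ge C$, one has $|h_*|\le C$.
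\item For all $\eta\in(0,1)$, $N\ge C(\eta)$ and $|h|\le g_N$,
\[
c(\eta)\,g_N^{-1/2}e^{-(1+\eta)\vartheta h^2}\le\tau_N(h)\le C(\eta)\,g_N^{-1/2}e^{-(1-\eta)\vartheta h^2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h=a\sqrt{g_N}$, so that $\log(N/\xi)=(h-h_*)^2\le1\vee\log N$. As this quantity diverges, $N\to\infty$ and eventually $1\le\xi\le N/2$. By (ii), $h^2\sim\log(N/\xi)$, and eventually $|h|\le g_N$. Hence (iii) gives
\[
\log\big(\sqrt{g_N}\,\theta_N(a)\big)=-(\vartheta+o(1))\log(N/\xi).
\]
Applying (iii) and (i) at the bounded height $h_*$, we also have
\[
c\,g_N^{-1/2}\le\tau_N(h_*)\le\theta_\xi(a_*)\le\alpha_\xi(h_*)\le C\sqrt{\log(N/\xi)}\,g_N^{-1/2}.
\]
Thus $\log(\sqrt{g_N}\,\theta_\xi(a_*))=o(\log(N/\xi))$, and the claim follows by subtraction.\footnote{One may also normalise the covariance with an extra factor $(1+\kappa)^{-1}$, as in \cite[Section 2]{RZ}. This leaves $\theta_R(a)$ and $a_*$ unchanged and multiplies $\log(N/\xi)$ by $1+o(1)$, so the deduction is unaffected.}
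\end{proof}

\subsection{Ideas of the proof}
There are three arguments.

\smallskip\noindent\textbf{Changing the level of a fixed cluster.} Given that a set $A$ is the cluster of the origin at a height $h\in[0,g_N]$, the field has mean at least $h-15$ at every vertex of $A$ and of its outer boundary. By the Cameron--Martin formula, it follows that
\[
h\longmapsto\P(\text{the cluster at height $h$ is }A)\,e^{(h-15)^2\capa(A)/2}
\]
is no larger at a high level than at any level closer to $15$ (Proposition \ref{prop:level}). Clusters reaching distance $N$ have capacity at least $2\vartheta-o(1)$, which gives the subcritical rate. The same inequality gives the critical cost. Raising the height by a suitable constant destroys a fixed fraction of the probability of long clusters, while the total probability of all non-empty clusters is $\P(\varphi_0\ge h)$, which drops by only $O(g_N^{-1/2})$.

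\smallskip\noindent\textbf{Disconnection.} A large finite cluster at height $-b$ requires an arm, which is an increasing event, and a long contour on which $\varphi<-b$, which is a decreasing one. Positive association therefore separates the two factors in \eqref{eq:informal}. The contour must avoid a Poisson cloud of walks of intensity $b^2/2$. In the plane, a walk that comes close to the contour is very likely to hit it. So we may replace the contour by a union of squares of side $\delta N$, with $\delta$ fixed, and sum over these unions.

\smallskip\noindent\textbf{Lower bounds.} We place two circuits around a thin tube of length $N$: an inner one slightly above $h$ and an outer one below $h$. This costs about $e^{-\vartheta h^2}$, for either sign of $h$. A comparison of signs then connects the origin to the inner circuit with probability at least $cg_N^{-1/2}$.

\subsection{Related works and organisation}
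The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{RZ}. It uses a multi-scale coarse-graining, estimates for three kinds of harmonic averages, the cable system, loop soups, and one-arm bounds from \cite{RZ2} and from Bi, Gao and Li \cite{BGL}. None of these is needed here, and we use no result of those three papers. We also do not need, and do not reprove, the further statements of \cite{RZ} on the cable system and on the absence of percolation at $a_*$.

Our arguments have several antecedents. Proposition \ref{prop:level} is a one-sided discrete analogue of the exact identities of Drewitz, Pr\'evost and Rodriguez \cite{DPR} on the cable system, and its summation imitates their computation of the law of the cluster capacity. Panagiotis and Severo \cite[Section 2]{PS} use the same shift for discrete clusters at negative heights on transient graphs, where only the sign of the boundary values matters. The proof of Lemma \ref{lem:mean} adapts that of Schramm and Sheffield \cite[Lemma 3.1]{SS}. Related bounds are combined with exploration martingales in \cite{DWW,BGL}, and Theorem \ref{thm:bounds}(i) is the near-critical estimate that \cite{RZ} derives from \cite{BGL}.

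Clouds of walks have been used to study planar level sets in \cite{DEPTV}, and \cite[Section 3]{RZ} contains a Peierls bound of this kind without the sharp rate. The comparison of capacities with that of a segment, and the change of measure around a tube, follow the plan of \cite{GRS,RZ}. The entropy bound behind the latter goes back to \cite{BDZ}. The comparison of signs is due to Bricmont, Lebowitz and Maes \cite{BLM}.

\medskip\noindent\textbf{Organisation.} Section \ref{sec:facts} contains the preliminaries. Section \ref{sec:level} proves the change-of-level inequality and Theorem \ref{thm:bounds}(i). Section \ref{sec:ub} proves (ii) and the upper bound in (iii), using a disconnection estimate established in Section \ref{sec:disc}. The lower bound in (iii) is proved in Section \ref{sec:lb}.

\medskip
The letters $c,C$ stand for positive finite constants whose values may vary. Any dependence on parameters is displayed.

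\section{Preliminary facts}\label{sec:facts}

This section recalls standard facts about the walk and the field, for which we refer to \cite{LL,Sz}. It ends with the capacity estimates that identify $\vartheta$. From now on $N\ge2$.

Let $P_x$ be the law of $X$ started at $x$, and let $H_K$ be the entrance time in $K$, which is infinite if $X$ is killed first. The kernel $g$ is the inverse of
\[
Qf(x)=(1+\kappa)f(x)-\tfrac14\textstyle\sum_{y\sim x}f(y),
\]
and $g(x,y)=\int_0^\infty e^{-s}N^2p_{sN^2}(x,y)\,ds$, where $p_t$ is the heat kernel of the walk without killing. The bound $p_t(x,y)\le C/(1+t+|x-y|^2)$ gives
\begin{equation}\label{eq:gbound}
g(x,y)\le C\log\Big(2+\frac{N}{1+|x-y|}\Big).
\end{equation}
The local limit theorem shows that, if $N\to\infty$ and $(x-y)/N\to z\in\R^2$, then
\begin{equation}\label{eq:glimit}
g(x,y)\longrightarrow\int_0^\infty\frac{e^{-s-|z|^2/s}}{\pi s}\,ds=\frac2\pi K_0(2|z|)\in(0,\infty].
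\end{equation}
(Use dominated convergence if $z\neq0$ and Fatou's lemma if $z=0$.) The function $K_0$ is decreasing, and $K_0(s)\sim\log(1/s)$ as $s\to0$.

For finite $K\neq\emptyset$, let $v_K(x)=P_x(H_K<\infty)$. The equilibrium measure $e_K=Qv_K$ is non-negative and supported on $K$. Its total mass is the capacity,
\begin{equation}\label{eq:cap}
\capa(K)=\kappa\sum_xP_x(H_K<\infty)\ge\kappa|K|,
\end{equation}
which is increasing in $K$. Moreover, $\capa(K)^{-1}$ is the minimum of $\sum_{x,y}g(x,y)\nu(x)\nu(y)$ over probability measures $\nu$ on $K$.

\medskip
We use three properties of the field. First, it is positively associated, since $g\ge0$ \cite{Pitt}. Second, it has the Markov property: for finite $K$, the law of $\varphi_x$ given $\varphi|_K$ is Gaussian, with
\begin{equation}\label{eq:markov}
\text{mean }E_x\big[\varphi(X_{H_K});H_K<\infty\big]\quad\text{and variance }E_x\Big[\int_0^{H_K}\mathbf 1\{X_t=x\}\,dt\Big]\le g_N.
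\end{equation}
Third, let $f$ be bounded with $Qf$ finitely supported. Then $Z_f=\sum_xQf(x)\varphi_x$ is a centred Gaussian variable with variance
\[
\|f\|^2:=\sum_xf(x)Qf(x)=\tfrac14\sum_{\{x,y\}:\,x\sim y}(f(x)-f(y))^2+\kappa\sum_xf(x)^2 .
\]
In particular $\|v_K\|^2=\capa(K)$. For any event $\mathsf E$ of positive probability, the Cameron--Martin formula and Jensen's inequality give
\begin{equation}\label{eq:CM}
\P(\varphi+f\in\mathsf E)=\E\big[e^{Z_f-\|f\|^2/2};\mathsf E\big]\ge\P(\mathsf E)\exp\big\{\E[Z_f\mid\mathsf E]-\tfrac12\|f\|^2\big\}.
\end{equation}

\medskip
Paths and circuits use nearest-neighbour steps, and the prefix $*$ means that diagonal steps are also allowed. We need the usual planar facts \cite{Kesten}.
\begin{enumerate}[label=(P\arabic*)]
\item The outer vertex boundary of a finite connected set $A$ contains a $*$-connected set $\gamma$ surrounding $A$. In particular, $A$ lies in the convex hull of $\gamma$.
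\item If a subset of a rectangular annulus contains no circuit around the hole, then its complement contains a $*$-path crossing the annulus.
\item A $*$-path from the inside of a circuit to its outside shares a vertex with the circuit.
\end{enumerate}

For $\delta>0$, define the tube $T(\delta)=\big([-\delta N,N+\delta N]\times[-\delta N,\delta N]\big)\cap\Z^2$.

\begin{lemma}\label{lem:cap}
Let $\eps\in(0,1)$, and let $A$ be a finite, non-empty, $*$-connected set.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $1\le r\le N$ and $\diam A\ge r-1$, then $\capa(A)\ge c/\log(2N/r)$.
\item If $N\ge C(\eps)$ and $\diam A\ge N-1$, then $\capa(A)\ge(1-\eps)2\vartheta$.
\item If $\delta\le c(\eps)$ and $N\ge C(\eps)$, then $\capa(T(\delta))\le(1+\eps)2\vartheta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\diam A\ge r-1$, and let $o\in A$ be an endpoint of a diameter. The distances from $o$ to points of $A$ range from $0$ to at least $r-1$, with gaps at most $\sqrt2$. So there is a step function $s\mapsto x_s\in A$ on $[0,1]$ with $\big||x_s-o|-rs\big|\le1$. Then $|x_s-x_t|\ge r|s-t|-2$. By \eqref{eq:gbound} and the variational formula,
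\begin{equation}\label{eq:proj}
g(x_s,x_t)\le C\log\frac{4N}{r|s-t|}\qquad\text{and}\qquad\frac1{\capa(A)}\le\iint g(x_s,x_t)\,\mu(ds)\,\mu(dt)
\end{equation}
for every probability measure $\mu$ on $[0,1]$. Lebesgue measure gives (i).

For (ii), take $r=N$, any sequence of admissible sets with $N\to\infty$, and $\mu$ with $\mathscr E(\mu)<\infty$. The first bound in \eqref{eq:proj} is then independent of $N$ and $\mu\otimes\mu$-integrable. By \eqref{eq:glimit} and the monotonicity of $K_0$, we have $\limsup g(x_s,x_t)\le\frac2\pi K_0(2|s-t|)$. The reverse Fatou lemma gives $\limsup\capa(A)^{-1}\le\frac12\mathscr E(\mu)$, and we optimise over $\mu$.

For (iii), take any sequence with $\delta\to0$ and $N\to\infty$. Let $\nu$ be the minimising probability measure on $T(\delta)$. Along a subsequence, its image under $x\mapsto x/N$ converges weakly to a probability measure $\mu$ on $[0,1]\times\{0\}$. Skorokhod's representation, \eqref{eq:glimit} and Fatou's lemma give $\liminf\capa(T(\delta))^{-1}\ge\frac12\mathscr E(\mu)\ge(2\vartheta)^{-1}$ along this subsequence, which proves (iii).
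\end{proof}

\section{Change of level and near-critical estimate}\label{sec:level}

The main result of this section compares the laws of the cluster at two heights. Fix a finite set $\Lambda\ni0$, and let $\cC_\Lambda^h$ be the cluster of $0$ in $\{\varphi\ge h\}\cap\Lambda$. Throughout, $\beta=15$.

\begin{proposition}\label{prop:level}
Suppose that $\beta+|h-\beta|\le h'\le g_N$, and let $\lambda=\frac12\big[(h'-\beta)^2-(h-\beta)^2\big]\ge0$. Then for every connected set $A$ with $0\in A\subset\Lambda$,
\begin{equation}\label{eq:level}
\P(\cC_\Lambda^{h'}=A)\le e^{-\lambda\capa(A)}\,\P(\cC_\Lambda^{h}=A).
\end{equation}
\end{proposition}

The proof rests on the fact that the field cannot, on average, lie far below the level on the boundary of a cluster.

\begin{lemma}\label{lem:mean}
Let $A,S$ be disjoint finite sets such that every vertex of $S$ has a neighbour in $A$. Let $0\le h\le g_N$ and $\mathsf E=\{\varphi\ge h\text{ on }A,\ \varphi<h\text{ on }S\}$. Then $\E[\varphi_x\mid\mathsf E]\ge h-\beta$ for all $x\in A\cup S$.
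\end{lemma}

\begin{proof}
Only $x\in S$ needs an argument. Choose $x\in S$ maximising $\E[h-\varphi_x\mid\mathsf E]$, and call the maximum $M\in(0,\infty)$. Let $y\in A$ be a neighbour of $x$, let $K=(A\cup S)\setminus\{x\}$, and put $\nu(z)=P_x(H_K<\infty,X_{H_K}=z)$. By \eqref{eq:markov}, given $\varphi|_K$ the variable $\varphi_x$ is Gaussian with mean $m=\sum_z\nu(z)\varphi_z$ and some variance $\sigma^2$. Since the walk jumps from $x$ to $y\in K$ at rate $\frac14$,
\[
\sigma^2\le4\qquad\text{and}\qquad\nu(y)\ge\frac1{4(1+\kappa)}\ge\frac15 .
\]
The equation $Qg=\mathrm{Id}$ and lattice symmetry give $(1+\kappa)g_N-g(x,y)=1$. Hence
\[
1-\nu(K)\le P_x(H_y=\infty)=1-g(x,y)/g_N\le1/g_N .
\]
Writing $h-m=h(1-\nu(K))+\sum_z\nu(z)(h-\varphi_z)$, we conclude that on $\mathsf E$,
\begin{equation}\label{eq:hm}
(h-m)_+\le1+\sum_{z\in S\setminus\{x\}}\nu(z)(h-\varphi_z).
\end{equation}
Given $\varphi|_K$ and $\mathsf E$, the law of $\varphi_x$ is that of $Y\sim\mathcal N(m,\sigma^2)$ conditioned on $Y<h$. The standard bound on Mills' ratio gives $E[h-Y\mid Y<h]\le\sigma+(h-m)_+$. We average this given $\mathsf E$, using \eqref{eq:hm} and $\nu(S)\le\frac45$. This yields $M\le2+1+\frac45M$, that is, $M\le15$.
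\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
Let $S$ be the set of vertices of $\Lambda\setminus A$ adjacent to $A$, and let $K=A\cup S$. Then
\[
\mathsf E:=\{\cC_\Lambda^{h'}=A\}=\{\varphi\ge h'\text{ on }A,\ \varphi<h'\text{ on }S\}.
\]
The function $f=(h'-h)v_K$ equals $h'-h\geq 0$ on $K$, so $\{\cC_\Lambda^h=A\}=\{\varphi+f\in\mathsf E\}$. As $Z_f=(h'-h)\sum_xe_K(x)\varphi_x$, Lemma \ref{lem:mean} at height $h'$ gives
\[
\E[Z_f\mid\mathsf E]-\tfrac12\|f\|^2\ge\big[(h'-h)(h'-\beta)-\tfrac12(h'-h)^2\big]\capa(K)=\lambda\capa(K)\ge\lambda\capa(A).
\]
Now apply \eqref{eq:CM}.
\end{proof}

We next sum \eqref{eq:level} over $A$. For $1\le r\le N$ take $\Lambda=B_{r+1}$, so that $\alpha_r(h)$ is the probability that $\cC_\Lambda^h$ meets $\partial B_r$. Let $t_r$ be the smallest capacity of a connected set that contains $0$ and meets $\partial B_r$. With $h,h',\lambda$ as in Proposition \ref{prop:level}, the sum over the sets $A$ that meet $\partial B_r$ gives
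\begin{equation}\label{eq:sum1}
\alpha_r(h')\le e^{-\lambda t_r}\alpha_r(h).
\end{equation}
The sum over the remaining non-empty sets gives
\begin{equation}\label{eq:sum2}
\P(\varphi_0\ge h')-\alpha_r(h')\le\P(\varphi_0\ge h)-\alpha_r(h).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bounds}\textup{(i)}]
Let $h'=\beta+|h-\beta|+t_r^{-1/2}$. By Lemma \ref{lem:cap}(i), both $h'$ and $h'-h$ are at most $C(|h|+\sqrt{\log(2N/r)})$. If $h'>g_N$ the claim is trivial, because $g_N\ge c$. Otherwise \eqref{eq:sum1} and \eqref{eq:sum2} apply with $\lambda t_r\ge\frac12$, and
\[
(1-e^{-1/2})\,\alpha_r(h)\le\alpha_r(h)-\alpha_r(h')\le\P(h\le\varphi_0<h')\le\frac{h'-h}{\sqrt{2\pi g_N}}.\qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec:ub}

In this section we prove the upper bound in Theorem \ref{thm:bounds}(iii), and then part (ii). Fix $\eta\in(0,1)$, let $\eps=\eta/4$, and assume $N\ge C(\eta)$. For $h$ in any bounded interval depending only on $\eta$, the upper bound follows from part (i) with $r=N$. It remains to treat large positive and large negative heights.

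\subsection{Subcritical phase}
Let $\beta\le h\le g_N$. We apply \eqref{eq:sum1} to the pair of heights $(\beta,h)$. Since $t_N\ge(1-\eps)2\vartheta$ by Lemma \ref{lem:cap}(ii), part (i) gives
\[
\tau_N(h)\le\alpha_N(h)\le e^{-(1-\eps)\vartheta(h-\beta)^2}\alpha_N(\beta)\le C(\eta)\,g_N^{-1/2}e^{-(1-\eta)\vartheta h^2}.
\]

\subsection{Supercritical phase}
For $\rho\in(0,1)$, $b>0$ and $t\ge0$, let $\mathsf D_\rho(b,t)$ be the event that $\{\varphi\le-b\}$ contains a finite $*$-connected set $\gamma$ with
\begin{equation}\label{eq:adm}
\diam\gamma\ge\rho\max\{N,d(0,\gamma)\}\qquad\text{and}\qquad\capa(\gamma)\ge t .
\end{equation}
The following estimate is proved in Section \ref{sec:disc}.

\begin{proposition}\label{prop:disc}
For all $\rho,\eps\in(0,1)$ there is $b_0=b_0(\rho,\eps)<\infty$ such that, for all $b,N\ge b_0$ and $t\ge0$,
\[
\P\big(\mathsf D_\rho(b,t)\big)\le\tfrac14\exp\{-(1-\eps)^2b^2t/2\}.
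\]
\end{proposition}

Let $b\ge b_0(\frac12,\eps)$, and suppose that $\cC^{-b}$ is finite and meets $\partial B_N$. By (P1), it is surrounded by a $*$-connected set $\gamma\subset\{\varphi<-b\}$ with $\diam\gamma\ge\max\{N-1,d(0,\gamma)\}$. By Lemma \ref{lem:cap}(ii), the event $\mathsf D=\mathsf D_{1/2}(b,(1-\eps)2\vartheta)$ occurs. This event is decreasing in $\varphi$, whereas $\{\cC^{-b}\cap\partial B_N\ne\emptyset\}$ is increasing. Positive association, part (i) and Proposition \ref{prop:disc} give
\[
\tau_N(-b)\le\alpha_N(-b)\,\P(\mathsf D)\le C(1+b)\,g_N^{-1/2}e^{-(1-\eps)^3\vartheta b^2}\le C(\eta)\,g_N^{-1/2}e^{-(1-\eta)\vartheta b^2}.
\]
This completes the proof of the upper bound.

\subsection{Location of the critical level}
We show that $|h_*|\le b:=b_0(\frac12,\frac12)$ for all $N\ge b$, which is Theorem \ref{thm:bounds}(ii).

If $\cC^b$ is infinite, then by \eqref{eq:cap} it has finite connected subsets containing $0$ with arbitrarily large diameter and capacity. The symmetry $\varphi\mapsto-\varphi$ gives $\P(|\cC^b|=\infty)\le\P(\mathsf D_{1/2}(b,t))$ for every $t$. Letting $t\to\infty$, we obtain $h_*\le b$.

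Now suppose that $\P(|\cC^{-b}|=\infty)=0$. By translation invariance, all clusters of $\{\varphi\ge-b\}$ are then almost surely finite. Apply (P1) to the union of $B_N$ and the clusters that meet it or are adjacent to it. This shows that $\mathsf D_{1/2}(b,0)$ occurs almost surely, contradicting Proposition \ref{prop:disc}. Hence $h_*\ge-b$.

\section{Disconnection estimate}\label{sec:disc}

We now prove Proposition \ref{prop:disc}. For $u>0$, let each vertex of $\Z^2$ emit an independent Poisson number, with mean $u\kappa$, of independent copies of the killed walk $X$. Let $\mathcal I^u$ be the union of their ranges. For every finite family $\mathcal G$ of finite subsets of $\Z^2$ and every $b>0$,
\begin{equation}\label{eq:dom}
\P\big(\exists\gamma\in\mathcal G:\varphi\le-b\text{ on }\gamma\big)\le\P\big(\exists\gamma\in\mathcal G:\gamma\cap\mathcal I^{b^2/2}=\emptyset\big).
\end{equation}
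This is a form of Lupu's domination \cite[Theorem 3]{Lupu}. We quote the version for finite networks from Zhai \cite[Theorem 3.1]{Zhai}.

\begin{quote}
\emph{On a finite connected electrical network with a marked vertex $\Delta$, let $\psi$ be the free field with $\psi_\Delta=0$. Run the continuous-time walk from $\Delta$, and let $L_x$ be the time it spends at $x$ divided by the total conductance at $x$. Stop the walk when $L_\Delta=u$. Then $(\sqrt{2L_x})_x$ is stochastically dominated by $((\psi_x+\sqrt{2u})_+)_x$.}
\end{quote}

To deduce \eqref{eq:dom}, take a large box $\Lambda$ with conductances $\frac14$, and join each $x\in\Lambda$ to $\Delta$ with conductance $\kappa+\frac14|\{y\sim x:y\notin\Lambda\}|$. Let $u=b^2/2$. The excursions from $\Delta$ form a Poisson process, which contains the walks of our cloud that start in $\Lambda$, stopped on leaving $\Lambda$. So \eqref{eq:dom} holds for $\psi$ and these stopped walks. As $\Lambda\uparrow\Z^2$, the covariance of $\psi$ converges to $g$ and the union of the stopped walks increases to $\mathcal I^u$, which gives \eqref{eq:dom}.

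\begin{proof}[Proof of Proposition \ref{prop:disc}]
Tile $\Z^2$ by squares of side $\ell=\lceil\delta N\rceil$. We first claim that, for a suitable $\delta=\delta(\rho,\eps)>0$ and all $N\ge C(\rho,\eps)$, every square $R$ and every $x\in R$ satisfy
\begin{equation}\label{eq:loop}
P_x\big(\text{the range of $X$ contains a circuit of diameter $<\rho N$ surrounding $R$}\big)\ge1-\eps .
\end{equation}
By the invariance principle, for large $r$ the walk without killing, started anywhere in $x+B_{r+1}$, has probability at least $c$ of tracing a circuit around $x+B_r$ before it leaves $x+B_{4r}$. Let $r_j=2\cdot4^j\ell$, and fix $J$ with $(1-c)^J\le\eps/2$. By the strong Markov property at the exit times of the balls $x+B_{r_j}$, with probability at least $1-\eps/2$ this walk traces a circuit around $R$ before it leaves $x+B_{r_J}$. The probability of being killed before that time is at most $\kappa(r_J+1)^2$. For small $\delta$ and large $N$ this is at most $\eps/2$, and $2r_J<\rho N$. This proves \eqref{eq:loop}.

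For a $*$-connected set $\gamma$ satisfying \eqref{eq:adm}, let $\Gamma$ be the union of the squares that it meets, and let $n$ be their number. These squares form a $*$-connected family, and $d(0,\Gamma)\le\rho^{-1}\diam\gamma\le2n\ell/\rho$. Hence, for given $n$, there are at most $C(\rho)^n$ possible sets $\Gamma$. By monotonicity of the capacity and \eqref{eq:cap}, each of them satisfies
\begin{equation}\label{eq:capGamma}
\capa(\Gamma)\ge\max\{t,\delta^2n\}\ge(1-\eps)t+\eps\delta^2n .
\end{equation}

Fix such a $\Gamma$, and let $\mathcal G$ be the finite family of all $\gamma$ that give rise to it. Call a walk \emph{blocking} if its range contains a circuit of diameter less than $\rho N$ around some square of $\Gamma$. Every $\gamma\in\mathcal G$ visits that square and is too large to fit inside the circuit. By (P3), a blocking walk therefore meets every $\gamma\in\mathcal G$. By the strong Markov property at $H_\Gamma$, \eqref{eq:loop} and \eqref{eq:cap}, the number of blocking walks in the cloud is Poisson with mean at least
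\[
u\kappa\sum_x(1-\eps)P_x(H_\Gamma<\infty)=(1-\eps)u\capa(\Gamma).
\]
So the right-hand side of \eqref{eq:dom} is at most $\exp\{-(1-\eps)b^2\capa(\Gamma)/2\}$. Summing over $\Gamma$ and using \eqref{eq:capGamma}, we obtain
\[
\P\big(\mathsf D_\rho(b,t)\big)\le e^{-(1-\eps)^2b^2t/2}\sum_{n\ge1}C(\rho)^ne^{-(1-\eps)\eps\delta^2b^2n/2}.
\]
The series is at most $\frac14$ once $b\ge C(\rho,\eps)$.
\end{proof}

\section{Lower bounds}\label{sec:lb}

It remains to prove the lower bound in Theorem \ref{thm:bounds}(iii). The argument applies to all $h\in\R$. Let $\delta\in(0,\frac18)$, assume $N\ge C(\delta)$, and write $T_j=T(j\delta)$ for $1\le j\le4$. Let $\mathsf G(h_1,h_2)$ be the event that
\begin{itemize}
\item $(T_2\setminus T_1)\cap\{\varphi>h_1\}$ contains a circuit surrounding $T_1$, and
\item $(T_4\setminus T_3)\cap\{\varphi<h_2\}$ contains a circuit surrounding $T_3$.
\end{itemize}
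The vertical coordinate of the walk without killing leaves $[-2\delta N,2\delta N]$ in mean time at most $2(2\delta N+1)^2$. Hence
\begin{equation}\label{eq:q}
P_0(X\text{ is killed before leaving }T_2)\le q:=9\delta^2\le\tfrac13 .
\end{equation}
To compensate for this killing we put the inner circuit slightly above $h$, at the height
\[
h^+=h+3q|h|+2 .
\]
The next two lemmas account for the two factors in \eqref{eq:informal}.

\begin{lemma}\label{lem:circuits}
For all $\eta\in(0,1)$ there is $\delta=\delta(\eta)$ such that, for all $N\ge C(\eta)$ and $h\in\R$,
\[
\P\big(\mathsf G(h^+,h)\big)\ge c(\eta)\,e^{-(1+\eta)\vartheta h^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:connect}
For all $\delta\in(0,\frac18)$, $N\ge C(\delta)$ and $h\in\R$, one has $\tau_N(h)\ge c\,g_N^{-1/2}\,\P\big(\mathsf G(h^+,h)\big)$.
\end{lemma}

Together they give the lower bound, and so complete the proof of Theorem \ref{thm:bounds}.

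\begin{proof}[Proof of Lemma \ref{lem:circuits}]
Let $b=b_0(\delta/4,\frac12)$ and $\mathsf E=\mathsf G(-b,b)$. If $\mathsf E$ fails, then by (P2) one of the sets $\{\varphi\le-b\}$ and $\{\varphi\ge b\}$ contains a $*$-path in $T_4\subset B_{2N}$ of diameter at least $\delta N/2$. Thus $\mathsf D_{\delta/4}(b,0)$ occurs for $\varphi$ or for $-\varphi$, and Proposition \ref{prop:disc} gives $\P(\mathsf E)\ge\frac12$.

Let $w:\Z^2\to[0,1]$ be a $C/(\delta N)$-Lipschitz function equal to $1$ on $T_2$ and to $0$ outside $T_3$. As $|T_4|\le C\delta N^2$, we have $\|w\|^2\le C/\delta$. The function
\[
f=(h-b)\,v_{T_4}+(h^+-h+2b)\,w
\]
equals $h^++b$ on $T_2$ and $h-b$ on $T_4\setminus T_3$. Therefore $\mathsf G(h^+,h)=\{\varphi-f\in\mathsf E\}$. Since $|\E[Z_f\mid\mathsf E]|\le2\E|Z_f|\le2\|f\|$, the bound \eqref{eq:CM} applied to $-f$ yields
\[
\P\big(\mathsf G(h^+,h)\big)\ge\tfrac12\exp\big\{-2\|f\|-\tfrac12\|f\|^2\big\}.
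\]
By the triangle inequality and the definitions of $h^+$ and $q$,
\[
\|f\|\le|h|\big(\sqrt{\capa(T_4)}+C\delta^{3/2}\big)+C(\delta).
\]
By Lemma \ref{lem:cap}(iii), we can fix $\delta=\delta(\eta)$ so that the bracket is at most $\sqrt{(1+\eta/2)2\vartheta}$ for large $N$. Then $2\|f\|+\frac12\|f\|^2\le(1+\eta)\vartheta h^2+C(\eta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:connect}]
We partition $\mathsf G(h^+,h)$ according to the outermost circuit around $T_1$ in $(T_2\setminus T_1)\cap\{\varphi>h^+\}$. Let $\mathsf F$ be the part on which this circuit equals a given $\gamma$, and let $U\ni0$ be the set of vertices strictly inside $\gamma$. The event $\mathsf F$ is determined by $\varphi|_{T_4\setminus U}$.

On $\mathsf F$, let $W$ be the connected component of $\{\varphi\ge h\}\cap(U\cup\gamma)$ that contains $\gamma$. If $0\in W$, then $\cC^h$ contains $\gamma$ and hence meets $\partial B_N$. It is also finite, because of the outer circuit. After summing over $\gamma$, it thus suffices to prove that
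\begin{equation}\label{eq:goal}
\P(\mathsf F,\,0\in W)\ge c\,g_N^{-1/2}\,\P(\mathsf F).
\end{equation}
We do so by estimating the mean of $\sgn(\varphi_0-m)$ in two ways, where $m=h+q|h|$.

First condition on $\varphi|_{T_4\setminus U}$. The walk from $0$ can only enter $T_4\setminus U$ through $\gamma$, and by \eqref{eq:q} it does so with probability at least $1-q$. By \eqref{eq:markov}, on $\mathsf F$ the conditional law of $\varphi_0$ is Gaussian, with variance at most $g_N$ and mean at least
\[
h^+-q|h^+|\ge h+(2q-3q^2)|h|+2-2q\ge m+1 .
\]
Consequently,
\begin{equation}\label{eq:sign1}
\E[\sgn(\varphi_0-m);\mathsf F]\ge c\,g_N^{-1/2}\,\P(\mathsf F).
\end{equation}

Next, fix a possible value $A$ of $W$ with $0\notin A$. Let $S$ be the set of vertices of $U\setminus A$ adjacent to $A$, and let $K=(T_4\setminus U)\cup A\cup S$. The event $\mathsf F\cap\{W=A\}$ is determined by $\varphi|_K$, and on this event $\varphi<h$ on $S$. The walk from $0$ can only enter $K$ through $S$, and it does so with probability at least $1-q$. So the conditional law of $\varphi_0$ given $\varphi|_K$ is Gaussian, possibly degenerate, with mean at most $h\,P_0(H_K<\infty)\le m$. Summing over $A$, we get
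\begin{equation}\label{eq:sign2}
\E[\sgn(\varphi_0-m);\mathsf F,\,0\notin W]\le0 .
\end{equation}
Subtracting \eqref{eq:sign2} from \eqref{eq:sign1} and bounding the sign by $1$ gives \eqref{eq:goal}.
\end{proof}

\end{document}
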